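\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Partial regularity up to the wall]{Partial regularity up to the wall for the Navier--Stokes equations, without the pressure.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Caffarelli--Kohn--Nirenberg theorem and the weak stability of the local energy inequality up to a smooth no-slip wall, with no hypothesis on the pressure. Partial regularity fails for walls of class $C^1$. A second example disproves Xie's conjecture on the Stokes operator in general domains.
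\end{abstract}

\maketitle

\section{Local weak solutions near a wall.}\label{LOCA}

This paper deals with the local regularity of a viscous fluid that sticks to a wall, when only its velocity is under control. The fluid fills an open set $G\subset\R^3$ and is observed in an open set $\Omega\subset\R\times\R^3$. For $Q\subset\R\times\R^3$ we write $Q^+=Q\cap(\R\times G)$. A \emph{wall point} is a point of $\Omega\cap(\R\times\partial G)$. The wall is \emph{smooth} if, near each wall point, $G$ lies on one side of a $C^\infty$ surface.

\begin{definition}[\bf Local weak solutions]
Let $f\in L^2_{\rm loc}(\Omega)$ be divergence-free in $\Omega^+$. A divergence-free field $u$ that vanishes outside $\Omega^+$ is a \emph{local weak solution} with force $f$ if, for each cylinder $Q=I\times O\subset\subset\Omega$, it belongs to $L^\infty_tL^2_x(Q)\cap L^2_tH^1_x(Q)$ and
\begin{equation}\label{WNS}
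\iint u\cdot(\partial_t\phi+\Delta\phi)+u\cdot(u\cdot\nabla\phi)+f\cdot\phi\;dt\,dx=0
\end{equation}
for all divergence-free $\phi\in\mathcal D(Q^+)$.
\end{definition}

The no-slip condition is contained in the $H^1$ regularity of $u$ across $\partial G$.

\begin{definition}[\bf Singular points]
A point of $\Omega$ is \emph{regular} if $u$ is bounded near it. The other points form the set $\Sigma(u)$, which may contain wall points.
\end{definition}

Our main result is the following.

\begin{theorem}[\bf Singular points up to the wall]\label{MAIN}
Assume that the wall is smooth. Let $u_n$ be local weak solutions with forces $f_n$ such that, on each cylinder $Q\subset\subset\Omega$,
\begin{itemize}
\item $f_n$ converges weakly to $f$ in $L^2_tH^1_x(Q^+)$,
\item $u_n$ is bounded in $L^\infty_tL^2_x(Q)\cap L^2_tH^1_x(Q)$ and converges weakly to $u$,
\item each $u_n$ belongs to $L^\infty(Q)$, with no uniform bound.
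\end{itemize}
Then $u$ is a local weak solution with force $f$, and $\Sigma(u)$, wall points included, has zero one-dimensional parabolic Hausdorff measure.
\end{theorem}

Away from the wall, this is the theorem of Chamorro, Lemari\'e-Rieusset and Mayoufi \cite{CLM2}, which rests on \cite{WOL, CLM}. At the wall, the partial regularity theorems known to us \cite{SER2, SSS, BRE} all assume an integrable pressure. We remove that assumption by defining the energy defect of every local weak solution up to the wall (Theorem \ref{BAL}). Its positivity implies partial regularity (Theorem \ref{REG}) and survives weak limits (Theorem \ref{STAB}).

Section \ref{ROUGH} shows that some smoothness of the wall is necessary, and disproves Xie's conjecture. We do not determine the optimal smoothness. Nor do we decide whether every local weak solution has a non-negative defect.

\section{Pressure.}\label{PRES}

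In Sections \ref{PRES} to \ref{WEAK} the statements are local, so we may assume that $G$ is a bounded smooth domain. We put $d(x)={\rm dist}(x,\partial G)$ and
$$Q_r(t,x)=(t-r^2,t+r^2)\times B(x,r),\qquad \X=L^{3/2}_tL^{9/8}_x .$$
All radii are small enough, in terms of $G$, for the following two facts to hold.
\begin{itemize}
\item If $x\in\partial G$, then $B(x,r)\cap G$ is a connected Lipschitz domain.
\item If $x\in\overline G$, then for every function $\pi$
\end{itemize}
\begin{equation}\label{POIN}
\inf_{c\in\R}\|\pi-c\|_{L^{9/5}(B(x,r)\cap G)}\le C\|\nabla\pi\|_{L^{9/8}(B(x,2r)\cap G)} .
\end{equation}
For a local weak solution we have locally $u\cdot\nabla u\in\X$, by interpolation, and $u/d\in L^2_{t,x}$, by Hardy's inequality.

In the interior, an irregular pressure only adds to the velocity a harmonic field, which is smooth in $x$. At the wall it also creates a boundary layer.

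\begin{example}[\bf An impulsive shear flow]
Near a flat wall $\{x_3=0\}$, let $u=0$ for $t<0$ and $u=({\rm erf}(x_3/2\sqrt t),0,0)$ for $t>0$, $x_3>0$. This is a bounded local weak solution with $f=0$. Its pressure is $-\delta_0(t)x_1$, and $\sup_t|\nabla u|$ is of order $1/x_3$.
\end{example}

Such flows were studied by Kang \cite{KAN} and by Seregin and \v Sver\'ak \cite{SSV}. Chang and Kang \cite{CK} showed that even Caccioppoli's inequality fails at the wall. We shall see that the bound $|\nabla u|\le C/d$ is the worst possible linear behavior, and that Hardy's inequality makes it harmless.

We use three classical results on the Stokes system
\begin{equation}\label{STO}
\partial_tw-\Delta w+\nabla\pi=F,\qquad \dv w=0,\qquad w=0\ \text{ on }\partial G .
\end{equation}
Here $1<s<\infty$ and $1<l\le m<\infty$.

\begin{itemize}
\item[(S1)] \cite{GS} For $F\in L^s_tL^m_x(I\times G)$ with $|I|\le1$, there is a unique solution with zero initial value, and the norms of $\partial_tw$, $\nabla^2w$, $\nabla\pi$ in $L^s_tL^m_x$ are at most $C\|F\|_{L^s_tL^m_x}$.
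\item[(S2)] \cite{SER1, SSS, SS} Let (\ref{STO}) hold in $Q_r^+(t,x)$, where $x\in\overline G$, with $\partial_tw,\nabla^2w,\nabla\pi\in L^s_tL^l_x$. After rescaling to $r=1$, the norms of $w$, $\nabla w$, $\nabla^2w$, $\partial_tw$, $\nabla\pi$ in $L^s_tL^m_x(Q_{1/2}^+)$ are at most
$$C\Big(\|F\|_{L^s_tL^m_x(Q_1^+)}+\big\||w|+|\nabla w|+|\pi|\big\|_{L^s_tL^l_x(Q_1^+)}\Big),$$
with $C$ independent of $x$ and $r$.
\item[(S3)] \cite{GIG} Let $\A$ be the Stokes operator and $\mathbb P$ the Leray projector of $G$. For $l\le k\le\infty$, $0<t\le1$ and $\gamma=\frac32(\frac1l-\frac1k)$,
$$\|e^{-t\A}\mathbb PF\|_k\le Ct^{-\gamma}\|F\|_l,\qquad \|e^{-t\A}\mathbb P\dv F\|_k\le Ct^{-\frac12-\gamma}\|F\|_l .$$
\end{itemize}
Estimate (S2) involves the pressure and does not improve the time exponent. The next lemma has neither drawback.

\begin{definition}[\bf Stokes flows]
Let $Q$ be a cylinder $Q_r$ centered at a wall point. A \emph{Stokes flow} on $Q$ is a divergence-free field $H$ on $Q^+$, with zero trace on the wall, such that
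$$[H]_Q=\|H\|_{L^\infty_tL^{9/8}_x(Q^+)}+\|\nabla H\|_{L^{9/8}(Q^+)}<\infty$$
and $\iint H\cdot(\partial_t\phi+\Delta\phi)=0$ for all divergence-free $\phi\in\mathcal D(Q^+)$.
\end{definition}

\begin{lemma}[\bf Stokes flows are bounded]\label{BDD}
There are a smaller concentric cylinder $Q'$ and a constant $C$, depending only on $G$ and $Q$, such that every Stokes flow on $Q$ satisfies
$$|H|+d\,|\nabla H|\le C[H]_Q\quad\text{ on }Q'^+ .$$
\end{lemma}

\begin{proof}
A time mollification of $H$ is a Stokes flow on a slightly shorter cylinder, and all its time derivatives lie in $W^{1,9/8}_x$. By the regularity theory of the stationary Stokes system, it is smooth up to the wall. We may thus assume that $H$ is smooth and that $[H]_Q\le1$. Below, ``bounded'' means bounded in terms of $G$ and $Q$, and the cylinder shrinks a finite number of times.

Let $k$ be a fixed function of bounded variation with support in $[0,r^2/4]$, and let $Z=k*_tH$. Then
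\begin{equation}\label{EQZ}
\partial_tZ-\Delta Z+\nabla P=0,
\end{equation}
where $P$ is harmonic in $x$ and has mean zero. The fields $Z$, $\nabla Z$ and $\partial_tZ=k'*_tH$ are bounded in $L^\infty_tL^{9/8}_x$. By (\ref{EQZ}) and the inequality of Ne\v cas, so is $P$. Now (S2), with $s=m=6$, bounds $\partial_tZ$, $\nabla^2Z$ and $\nabla P$ in $L^6_{t,x}$. As $6>5$, the fields $Z$ and $\nabla Z$ are bounded in a H\"older space.

Let $b$ be a smooth vector field tangent to $\partial G$, and put
$$Z_b=\curl(Z\wedge b)=b\cdot\nabla Z-Z\cdot\nabla b+(\dv b)Z .$$
This field is divergence-free and vanishes on the wall. It solves (\ref{STO}) with the pressure $b\cdot\nabla P$ and a force of size at most $C(|Z|+|\nabla Z|+|\nabla^2Z|+|\nabla P|)$. By (S2) again, $\nabla Z_b$ is bounded in a H\"older space. Hence so are the tangential derivatives of $\nabla Z$ on the wall.

On the wall $\partial_tZ=0$, so that, with $\nu$ the unit normal,
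$$\partial_\nu P=\nu\cdot\Delta Z=-\nu\cdot\curl(\curl Z).$$
The last expression only involves tangential derivatives of $\curl Z$. Thus $\partial_\nu P$ is H\"older continuous on the wall, uniformly in $t$. The Schauder estimate for the Neumann problem shows that $\nabla P$ is bounded.

The field $W=\Delta Z=\partial_tZ+\nabla P$ solves the heat equation, is bounded in $L^6_{t,x}$, and equals $\nabla P$ on the wall. The functions $(\pm W_i-\sup|\nabla P|)_+$, extended by zero, are subcaloric. Therefore $W$ is bounded. The interior estimates for caloric and harmonic functions then bound $d|\nabla W|$ and $d|\nabla^2P|$. So $|\partial_tZ|+d|\nabla\partial_tZ|$ is bounded.

Finally, take $k=1_{[0,\infty)}\chi$, with $\chi$ smooth, supported near $0$, and $\chi(0)=1$. Then $H=\partial_tZ-k_1*_tH$, where $k_1=1_{[0,\infty)}\chi'$ has bounded variation. We have already seen that $k_1*_tH$ and its gradient are bounded.
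\end{proof}

\section{Energy balance.}\label{ENER}

In the interior, \cite[Theorem 3.3]{CLM2} attaches to every local weak solution a distribution $M(u)$, the defect in the local energy equality. It is given by the formula of Duchon and Robert \cite{DUC}. The proof uses harmonic corrections, which cannot respect the no-slip condition. We replace them by Stokes flows.

\begin{definition}[\bf Stokes corrections]
A \emph{Stokes correction} of $u$, on a cylinder $Q\subset\subset\Omega$ centered at a wall point, is a Stokes flow $H$ such that
\begin{itemize}
\item $|H|+d|\nabla H|\in L^\infty(Q^+)$,
\item the field $v=u-H$ satisfies $\nabla v\in L^2(Q^+)$ and $\partial_tv,\nabla^2v\in\X(Q^+)$.
\end{itemize}
\end{definition}

We extend $H$ and $v$ by zero outside $G$. By (\ref{WNS}), the field $f-u\cdot\nabla u-\partial_tv+\Delta v\in\X$ is a gradient $\nabla q$, with $q\in L^{3/2}_tL^{9/5}_x$. Thus
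\begin{equation}\label{EQV}
\partial_tv-\Delta v+\nabla q=f-u\cdot\nabla u=g-u\cdot\nabla v,\qquad g=f-u\cdot\nabla H .
\end{equation}
The essential point is that $|u\cdot\nabla H|\le C|u|/d$, so that $g\in L^2(Q^+)$.

\begin{lemma}[\bf Existence of corrections]\label{COR}
Let $Q\subset\subset\Omega$ be centered at a wall point. There is a concentric cylinder $Q''$, depending only on $G$ and $Q$, on which every local weak solution has a Stokes correction. The norms of $H$ and $v$ in the definition are bounded in terms of $G$, $Q$, $\|f\|_{L^2(Q^+)}$ and the norm of $u$ in $L^\infty_tL^2_x\cap L^2_tH^1_x(Q)$.
\end{lemma}

\begin{proof}
Let $v$ be the solution given by (S1) for the force $1_Q(f-u\cdot\nabla u)\in\X$. Then $H=u-v$ is a Stokes flow on $Q$, and Lemma \ref{BDD} bounds $|H|+d|\nabla H|$ on $Q'$.

It remains to bound $\nabla H$ in $L^2$. Mollify $u$, $v$ and $H$ in time, without changing the notation, so that $H$ is smooth up to the wall. For $\varphi\in\mathcal D(Q')$, write $\nabla H=\nabla u-\nabla v$ and integrate by parts:
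$$\iint\varphi^2|\nabla H|^2=\iint\varphi^2\,\nabla H:\nabla u+\iint\varphi^2H\cdot\Delta v+2\iint\varphi\,H\cdot(\nabla\varphi\cdot\nabla v).$$
The last two integrals are bounded, since $H$ is bounded in $L^\infty$ and $\Delta v,\nabla v$ are bounded in $L^1$. The Cauchy--Schwarz inequality gives a bound for $\varphi\nabla H$ in $L^2$ that does not depend on the mollification.
\end{proof}

Given a correction on $Q$ and $\varphi\in\mathcal D(Q)$, which need not vanish on the wall, define
\begin{equation}\label{DEF}
\langle M_H,\varphi\rangle=\iint_{Q^+}|v|^2(\partial_t\varphi+\Delta\varphi)-2|\nabla v|^2\varphi+(|v|^2u+2qv)\cdot\nabla\varphi+2\varphi\,g\cdot v .
\end{equation}
All terms are integrable, because $u$ and $v$ belong to $L^{10/3}_{t,x}$. Adding a function of $t$ to $q$ does not change the result.

\begin{theorem}[\bf Energy balance up to the wall]\label{BAL}
Let $u$ be a local weak solution. Then:
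\begin{itemize}
\item[A)] $M_H$ does not depend on the correction $H$.
\item[B)] $M_H=M(u)$ in $Q^+$. Hence $M(u)$ has a canonical extension to $\mathcal D'(\Omega)$, equal to $M_H$ near each wall point and to $0$ outside $\R\times\overline G$. We still denote it by $M(u)$.
\item[C)] The support of $M(u)$ is contained in $\Sigma(u)$.
\end{itemize}
\end{theorem}

\begin{proof}
A) Let $H'=H-K$ be a second correction, so that $v'=v+K$, $q'=q+\pi$ and $g'=g+u\cdot\nabla K$. The pair $(K,\pi)$ solves (\ref{STO}) with $F=0$, and $\partial_tK,\nabla^2K,\nabla\pi\in\X$. By (S2), these three fields belong locally to $L^{3/2}_tL^m_x$ for every finite $m$. Moreover $K$ is bounded and $u\cdot\nabla K\in L^2$.

We may therefore multiply (\ref{EQV}) by $2\varphi K$, multiply the equation of $K$ by $2\varphi(v+K)$, and integrate by parts. This shows that the quantity
$$\iint|v|^2(\partial_t\varphi+\Delta\varphi)-2|\nabla v|^2\varphi+2qv\cdot\nabla\varphi$$
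changes by $-2\iint\varphi K\cdot(g-u\cdot\nabla v)$ when $(v,q)$ is replaced by $(v',q')$. The other terms of (\ref{DEF}) change by
$$\iint(2v\cdot K+|K|^2)\,u\cdot\nabla\varphi+2\varphi\big(g\cdot K+(v+K)\cdot(u\cdot\nabla K)\big).$$
As $\dv u=0$, this equals $2\iint\varphi K\cdot(g-u\cdot\nabla v)$. The two changes cancel.

B) In $Q^+$, the field $v$ solves the Navier--Stokes equations with the pressure $q\in L^{3/2}_{t,x}$ and the force $g-H\cdot\nabla v\in L^2_{t,x}$. Since $\iint|v|^2H\cdot\nabla\varphi=-2\iint\varphi\,v\cdot(H\cdot\nabla v)$, the distribution $M_H$ is the Duchon--Robert defect of $v$. That defect is unchanged by the addition of a divergence-free field in $L^\infty_t{\rm Lip}_x$; see the proof of \cite[Theorem 3.3]{CLM2}. Locally in $Q^+$, $H$ is such a field.

C) For interior points this is in \cite[Section 3]{CLM2}. If $u$ is bounded on a cylinder centered on the wall, then $u\cdot\nabla u\in L^2$ there. By (S1), the field $v$ of Lemma \ref{COR} has $\partial_tv,\nabla^2v,\nabla q\in L^2$. Multiplying (\ref{EQV}) by $2\varphi v$ gives $M_H=0$.
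\end{proof}

\section{Dissipativity and partial regularity.}\label{DISS}

\begin{definition}[\bf Dissipative solutions]
A local weak solution is \emph{dissipative} if $M(u)\ge0$ in $\mathcal D'(\Omega)$.
\end{definition}

The boundary suitable solutions of Seregin \cite{SER2, SSS} are dissipative. Indeed, they satisfy $\partial_tu,\nabla^2u,\nabla p\in\X$ and the local energy inequality up to the wall, so that $H=0$ is a correction.

Singular points do occur for smooth forces, by the construction of OpenAI (see \cite{LR}). In the interior, their size is controlled by the following extension of the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}.

\begin{theorem}[\bf Wolf's theorem \cite{WOL, CLM}]\label{WOLF}
If $M(u)\ge0$ in $\Omega^+$ and $f$ belongs locally to $L^2_tH^1_x$, then $\Sigma(u)\cap\Omega^+$ has zero one-dimensional parabolic measure.
\end{theorem}

At the wall, Albritton, Barker and Prange \cite{ABP} obtained a pressure-free regularity criterion for velocities that are small in $L^4_{t,x}$, a norm that the energy does not control. We prove the criterion of \cite{CKN} itself.

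\begin{theorem}[\bf Regularity at the wall]\label{REG}
Let $u$ be dissipative, with $f\in L^2_tH^1_x(Q^+)$ for all $Q\subset\subset\Omega$. There is $\epsilon^*>0$, depending only on $G$, such that a wall point $z_0$ is regular as soon as
\begin{equation}\label{SMALL}
\limsup_{r\to0}\frac1r\iint_{Q_r(z_0)}|\nabla u|^2<\epsilon^* .
\end{equation}
Consequently $\Sigma(u)$ has zero one-dimensional parabolic measure.
\end{theorem}

The splitting of the pressure in the proof is Seregin's \cite{SER2}. The passage through a Morrey bound follows the plan of \cite{CLM}.

Fix a correction $H$ on a cylinder $Q$ centered at $z_0$. For $z=(t,x)$ with $x\in\overline G$ and $Q_r=Q_r(z)\subset Q$, put
\begin{gather*}
Y=\frac1r\Big(\|v\|^2_{L^\infty_tL^2_x(Q_r)}+\|\nabla v\|^2_{L^2(Q_r)}\Big),\qquad D=\frac1r\|\nabla q\|_{\X(Q_r^+)},\qquad\Psi=Y+D^2,\\
N=\frac1r\|f-u\cdot\nabla u\|_{\X(Q_r^+)},\qquad T=\frac1{r^2}\iint_{Q_r}|v|^2|u| .
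\end{gather*}
These quantities are invariant under the Navier--Stokes scaling.

\begin{lemma}[\bf One step]\label{STEP}
There are $\theta\in(0,1/16]$ and $C$, depending only on $G$, such that
\begin{equation}\label{ITER}
\Psi(z,\theta r)\le\tfrac14\Psi(z,r)+C\big(N(z,r)^2+T(z,r)+r\|g\|_{L^2(Q^+)}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $(v_1,q_1)$ be given by (S1) for the force $1_{Q_r}(f-u\cdot\nabla u)$, starting at the time $t-r^2$. Rescale to $r=1$, and write $\Psi,Y,N,T$ for the values at radius $1$. The estimate in (S1) is scale invariant. It bounds $\partial_tv_1$, $\nabla^2v_1$ and $\nabla q_1$ in $\X$ by $CN$, hence also $v_1$ in $L^\infty_tL^{9/8}_x$. By interpolation,
$$\|\nabla v_1\|_{\X(Q_1^+)}+\|v_1\|_{L^2(Q_1^+)}\le CN .$$

The pair $(v_2,q_2)=(v-v_1,q-q_1)$ solves the homogeneous Stokes system in $Q_1^+$. Let $S=\Psi^{1/2}+N$. By (\ref{POIN}) and (S2) with $m=9$, the fields $v_2$, $\partial_tv_2$ and $\nabla q_2$ are bounded by $CS$ in $L^{3/2}_tL^9_x(Q_{1/4}^+)$. In particular, $v_2$ is bounded by $CS$ in $L^\infty_tL^9_x(Q_{1/4}^+)$. For $\theta\le1/16$, H\"older's inequality gives
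\begin{gather*}
D(4\theta)\le C\theta^{4/3}S+C_\theta N,\\
U:=\theta^{-3/2}\|v\|_{L^2(Q_{4\theta})}\le C\theta^{2/3}S+C_\theta N .
\end{gather*}

Now use $M_H\ge0$, with a cut-off function equal to $1$ on $Q_\theta$ and supported in $Q_{2\theta}$, truncated at an arbitrary time. For the pressure term, use (\ref{POIN}) and $\|v\|_{L^3_tL^{9/4}_x(Q_1)}\le CY^{1/2}$. We get
$$Y(\theta)\le C\big(U^2+\theta^{-2}T+\theta^{-1}D(4\theta)Y^{1/2}+\|g\|_{L^2(Q_1^+)}^2\big).$$
By Young's inequality,
$$\Psi(\theta)\le C\theta^{1/3}\Psi+C_\theta\big(N^2+T+\|g\|_{L^2(Q_1^+)}^2\big).$$
Choose $\theta$ with $C\theta^{1/3}\le1/4$ and scale back.
\end{proof}

\begin{proof}[Proof of Theorem \ref{REG}]
Let $h=\|H\|_{L^\infty(Q^+)}$.

\medskip\centerline{\bf Step 1: Smallness propagates to small scales.}
Write $f-u\cdot\nabla u=g-v\cdot\nabla v-H\cdot\nabla v$. For any center $z$,
$$N\le C\big(Y+rhY^{1/2}+r^{1/2}\|g\|_2\big),\qquad T\le C\big(Y^{3/2}+rhY\big).$$
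By (\ref{ITER}), there are $\eta>0$, depending only on $G$, and $r_0>0$, depending also on $h$ and $\|g\|_2$, with the following property. If $r\le r_0$ and $\Psi(z,r)\le\eta$, then
$$\Psi(z,\theta r)\le\tfrac12\Psi(z,r)+Cr\|g\|_2^2\le\eta .$$
By induction, $\Psi(z,r)\le\eta$ implies
\begin{equation}\label{DECAY}
\Psi(z,\rho)\le C\eta\,(\rho/r)^\alpha\quad\text{ for }\rho\le r,\qquad\alpha=\frac{\log2}{\log(1/\theta)} .
\end{equation}

\medskip\centerline{\bf Step 2: Smallness at one scale.}
Take $z=z_0$, and put
$$e=\frac1r\|\nabla u\|^2_{L^2(Q_r)},\qquad a=\frac1r\|u\|^2_{L^\infty_tL^2_x(Q_r)}\le C(\Psi+r^2h^2).$$
As $u$ vanishes on a fixed fraction of $B(x_0,r)$, we have $\|u\|_6\le C\|\nabla u\|_2$ on that ball. Interpolation gives
$$N\le C\big(a^{1/3}e^{2/3}+r^{1/2}\|f\|_2\big),\qquad T\le C\big(a^{3/4}e^{3/4}+r^3h^3\big).$$
By (\ref{ITER}) and Young's inequality,
$$\Psi(z_0,\theta r)\le\tfrac12\Psi(z_0,r)+C(e^3+e^4)+o(1)\qquad(r\to0).$$
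If (\ref{SMALL}) holds with $\epsilon^*$ small enough, we thus find $r\le r_0$ with $\Psi(z_0,r)\le\eta/4$. Then $\Psi(z,r/2)\le\eta$ for all centers $z\in Q_{r/2}(z_0)$. By (\ref{DECAY}) and the boundedness of $H$,
\begin{equation}\label{MOR}
\int_{B(x,\rho)}|u(t,y)|^2\,dy\le C\rho^{1+\alpha}
\end{equation}
for almost every $t$ near $t_0$, all $x$ near $x_0$, and all small $\rho$. From now on, constants may depend on $u$.

\medskip\centerline{\bf Step 3: From the Morrey bound to $L^6$.}
Adams's trace inequality \cite{ADA} states that, for $1<m<3$, $m<m'<\infty$ and any measure $\mu\ge0$ on $\R^3$,
$$\|w\|_{L^{m'}(\mu)}\le C\sup_{x,\rho}\Big(\rho^{1-3/m}\mu(B(x,\rho))^{1/m'}\Big)\|\nabla w\|_m .$$
Let $\mu$ be the restriction of $|u(t)|^{m'}dx$ to a small ball around $x_0$, with $m'\le2$. By (\ref{MOR}), $\mu(B(x,\rho))^{1/m'}\le C\rho^{3/m'-1+\alpha/2}$. So the supremum is bounded, uniformly in $t$, when $\frac1m-\frac1{m'}\le\frac\alpha6$.

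Apply this to an extension of $\nabla v$. If $v\in L^{3/2}_tW^{2,m}_x$ near $z_0$ on the fluid side, then $u\cdot\nabla v\in L^{3/2}_tL^{m'}_x$ near $z_0$. Since $g\in L^2$, equation (\ref{EQV}) and (S2) give $\partial_tv,\nabla^2v,\nabla q\in L^{3/2}_tL^{m'}_x$ on a smaller cylinder.

Starting from $m=9/8$, we reach $m'=2$ in finitely many steps. Thus
$$v\in W^{1,3/2}_tL^2_x\cap L^{3/2}_tH^2_x\subset L^\infty_tH^{2/3}_x\cap L^{3/2}_tH^2_x\subset L^6_tH^1_x ,$$
and $u=v+H$ belongs to $L^6_{t,x}$ near $z_0$.

\medskip\centerline{\bf Step 4: From $L^6$ to $L^\infty$.}
Assume that $u\in L^p_{t,x}$ near $z_0$, with $p\ge6$. Let $\chi$ be a cut-off function supported in that neighborhood and equal to $1$ near $z_0$. Let $w$ be given by (S1) for the force $\chi f-\dv(\chi\,u\otimes u)\in\X$. Then $u-w$ is a Stokes flow near $z_0$, so it is bounded by Lemma \ref{BDD}.

By (S3), the part of $w$ produced by $\chi f\in L^2_tL^6_x$ is bounded. By (S3) and Young's convolution inequality, the other part belongs to $L^{p_1}_{t,x}$ whenever $p\le p_1\le\infty$ and $\frac1{p_1}>\frac2p-\frac15$. We pass in this way from $p=6$ to $7$, $11$ and $\infty$. Hence $z_0$ is regular.

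The set where (\ref{SMALL}) fails has zero one-dimensional parabolic measure \cite[Lemma 4.3]{CLM2}. Together with Theorem \ref{WOLF}, this proves the last assertion.
\end{proof}

\section{Weak convergence of local weak solutions.}\label{WEAK}

Bounded solutions are dissipative, by Theorem \ref{BAL}. So Theorem \ref{MAIN} follows from Theorem \ref{REG} and the next result.

\begin{theorem}[\bf Dissipative limits up to the wall]\label{STAB}
In Theorem \ref{MAIN}, replace the boundedness of each $u_n$ by its dissipativity. Then $u$ is a dissipative local weak solution with force $f$.
\end{theorem}

\begin{proof}
By \cite[Theorem 5.4]{CLM2}, $u$ satisfies (\ref{WNS}) and $M(u)\ge0$ in $\Omega^+$. We must prove that $M(u)\ge0$ near a given wall point. As in the interior, $u_n$ need not converge strongly.

\medskip\centerline{\bf Step 1: Compactness of the corrected fields.}
Lemma \ref{COR} gives corrections $H_n$ with uniform bounds, on a fixed cylinder $Q$ centered at that point. Let $v_n$, $q_n$, $g_n$ be as in (\ref{EQV}), with $q_n$ of mean zero.

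The sequence $v_n$ is bounded in $L^{10/3}_{t,x}$, and $\partial_tv_n,\nabla^2v_n$ are bounded in $\X$. Hence $v_n$ is relatively compact in $L^3(Q^+)$. Along a subsequence,
\begin{itemize}
\item $v_n\to v$ strongly in $L^3$, and $\nabla v_n\rightharpoonup\nabla v$ in $L^2$,
\item $u_n\rightharpoonup u$ in $L^3$, and $H_n\rightharpoonup H=u-v$ weakly-$*$ in $L^\infty$,
\item $q_n\rightharpoonup q_\infty$ in $L^{3/2}_tL^{9/5}_x$, and $g_n\rightharpoonup g_\infty$ in $L^2$.
\end{itemize}
All the bounds pass to the limit, so $H$ is a Stokes correction of $u$.

Every term of (\ref{DEF}) converges, except $\iint|\nabla v_n|^2\varphi$, which is lower semicontinuous for $\varphi\ge0$. Since $M_{H_n}=M(u_n)\ge0$, the right-hand side of (\ref{DEF}) is non-negative for $\varphi\ge0$ when $(q,g)$ is replaced by $(q_\infty,g_\infty)$.

\medskip\centerline{\bf Step 2: Identification of the force.}
As $u_n\otimes v_n$ converges weakly to $u\otimes v$, we have
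$$\partial_tv-\Delta v+\nabla q_\infty=g_\infty-u\cdot\nabla v .$$
Comparing with (\ref{EQV}) gives $g_\infty-g=\nabla(q_\infty-q)$, and this field is in $L^2$. Since $v$ is divergence-free and vanishes on the wall,
$$\iint(q_\infty-q)\,v\cdot\nabla\varphi+\varphi\,(g_\infty-g)\cdot v=0 .$$
So the replacement made in Step 1 does not change (\ref{DEF}), and $M(u)=M_H\ge0$ on $Q$.
\end{proof}

No global estimate of the pressure is needed any longer. For general domains, such estimates are available under a uniform $C^2$ condition \cite{FKS}.

\begin{corollary}[\bf Arbitrary domains]
Let $O\subset\R^3$ be any open set, and let $\Gamma$ be the smooth part of its boundary. Every $u_0\in L^2_\sigma(O)$ generates a global weak solution in $O$, with $f=0$ and with the energy inequality from $t=0$, whose singular set in $(0,\infty)\times(O\cup\Gamma)$ has zero one-dimensional parabolic measure.
\end{corollary}

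\begin{proof}
Choose bounded smooth open sets $G_n\subset O$ which, for large $n$, coincide with $O$ near any given compact subset of $O\cup\Gamma$. Choose divergence-free $u_{0,n}\in\mathcal D(G_n)$ converging to $u_0$ in $L^2$. Let $u_n$ be a boundary suitable Leray--Hopf solution in $G_n$ with this initial value \cite{SSS, SS}. By the usual compactness argument, a subsequence converges to a weak solution in $O$ with the energy inequality from $t=0$. Theorems \ref{STAB} and \ref{REG} apply near each point of $(0,\infty)\times(O\cup\Gamma)$.
\end{proof}

\section{Rough walls.}\label{ROUGH}

Our first example uses the classical fact that the Riemann map of a $C^1$ domain may have an unbounded derivative.

\begin{theorem}[\bf Failure for a $C^1$ wall]
There are a wall of class $C^1$ and a sequence $u_n$ satisfying the other hypotheses of Theorem \ref{MAIN}, with $f_n=0$, such that every wall point is singular for the limit.
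\end{theorem}

\begin{proof}
On the unit disc $\mathbb D$, let $\ell(\zeta)=-\log\log\big(e^{10}/(1-\zeta)\big)$. Its imaginary part is continuous on $\overline{\mathbb D}$ and less than $1/5$ in modulus. Its real part is negative and tends to $-\infty$ at $\zeta=1$. Let $(\zeta_j)_{j\ge1}$ be dense in $\partial\mathbb D$, and define $\Phi$ by $\Phi(0)=0$ and
$$\Phi'(\zeta)=\exp\sum_j2^{-j}\ell(\zeta/\zeta_j).$$
Then $|\Phi'|\le1$ and ${\rm Re}\,\Phi'>0$, so $\Phi$ is Lipschitz and injective on $\overline{\mathbb D}$. The argument of $\Phi'$ is continuous on $\overline{\mathbb D}$, so $G_2=\Phi(\mathbb D)$ is a $C^1$ domain. Moreover, $\Phi'\to0$ at each $\zeta_j$.

Let $\sigma$ be smooth on $\overline{\mathbb D}$ and equal to $\log|\zeta|$ for $|\zeta|\ge1/2$. Put $\Theta=\nabla^\perp(\sigma\circ\Phi^{-1})\in L^2_\sigma(G_2)$. For $|\zeta|>1/2$ we have $|\Theta(\Phi(\zeta))|=1/|\zeta\Phi'(\zeta)|$. So $\Theta$ is unbounded near every point of $\partial G_2$. On the other hand, $\Theta$ is a gradient in $B_2\cap G_2$, where $B_2$ is a small disc centered at $\Phi(1)$.

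Let $(t_j)$ be distinct and dense in $(0,1)$, and let $\mu=\sum2^{-j}\delta_{t_j}$. Choose $\mu_n\in\mathcal D((0,1))$ with $\|\mu_n\|_1\le1$ and $\mu_n\rightharpoonup\mu$. Let $u_n$ solve the two-dimensional Navier--Stokes equations in $G_2$, with zero initial value and force $\mu_n(t)\Theta$. The energy equality bounds $u_n$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$, uniformly in $n$.

For fixed $n$, we have $\partial_tu_n\in L^\infty_tL^2_x$ and $u_n\in L^\infty_tH^1_x$ \cite{LAD}. At each time, $u_n$ therefore solves a stationary Stokes problem whose right-hand side is bounded in $W^{-1,4}$. By \cite{GSS}, $u_n\in L^\infty_tW^{1,4}_x\subset L^\infty_{t,x}$.

View $u_n$ as a three-dimensional flow in $G=G_2\times\R$, independent of $x_3$. In $\Omega=(0,1)\times B_2\times\R$ its force is a gradient, so $u_n$ is a bounded local weak solution with $f_n=0$. Let $u$ be a weak limit of a subsequence.

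For divergence-free $\phi\in\mathcal D(G_2)$, the functions $\langle u_n(t),\phi\rangle-\langle\Theta,\phi\rangle\int_0^t\mu_n$ are uniformly Lipschitz. Hence $u$ has one-sided weak limits in $L^2$ at $t_j$, and they differ by $2^{-j}\Theta$. If $u$ were bounded near a wall point $(t_j,x)$, then $\Theta$ would be bounded near $x$, which is false. As $\Sigma(u)$ is closed, it contains all the wall points.
\end{proof}

This example relies on an irregular pressure. For global solutions, one might hope for bounds that do not depend on the wall at all. Xie \cite{XIE1} proved that $\|w\|_\infty^2\le\frac1{2\pi}\|\nabla w\|_2\|\Delta w\|_2$ for the Dirichlet Laplacian in every open subset of $\R^3$. He conjectured \cite{XIE2} that the Stokes operator of every open set satisfies
\begin{equation}\label{XIE}
\|w\|_\infty^2\le\frac1{3\pi}\|\nabla w\|_2\|\A w\|_2 .
\end{equation}
Heywood \cite{HEY} proposed this inequality as the basis of a regularity theory in nonsmooth domains. To our knowledge, the conjecture has remained open. It is false, because a long pipe can build up a large pressure and spend it in a narrow neck.

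\begin{theorem}[\bf A long pipe with a neck]\leavevmode
\begin{itemize}
\item[A)] For all large $R$, there are a smooth solid torus $G_R$ and $U\neq0$ in the domain of its Stokes operator such that $\|U\|_\infty^2\ge cR^{1/3}\|\nabla U\|_2\|\A U\|_2$. Thus (\ref{XIE}) fails, whatever the constant.
\item[B)] There are an open set, which is a disjoint union of smooth solid tori, and a global strong solution in it, with $f=0$ and initial value arbitrarily small in $H^1_0$, for which every point of $(0,\infty)\times\{x_3=0\}$ is singular.
\end{itemize}
\end{theorem}

\begin{proof}
All constants in this proof are absolute.

A) Let $\beta=R^{-1/3}$. Choose a smooth $2\pi R$-periodic function $\rho\le1$ with $\rho(0)=\beta$, comparable to $\min(1,\beta+|s|)$ for $|s|\le\pi R$, and such that $|\rho'|+\rho|\rho''|\le C$. In cylindrical coordinates $(r,\vartheta,x_3)$, put
$$y=\frac{(r-R,\;x_3)}{\rho(R\vartheta)},\qquad G_R=\{|y|<1\}.$$
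A divergence-free field $w\in H^1_0(G_R)$ has the same flux $\mathcal F(w)$ through all the sections $\{\vartheta={\rm const}\}$. For $F=Re_\vartheta/r$, we have
$$\langle F,w\rangle=2\pi R\,\mathcal F(w),\qquad\|F\|_2^2\le CR .$$

Take $\kappa\in\mathcal D(\mathbb D)$ with integral $1$. The field $\phi=\kappa(y)\nabla y_1\wedge\nabla y_2$ is divergence-free, has compact support in $G_R$, and has flux $\pm1$. Since $|\nabla\phi|\le C\rho^{-3}$,
$$\|\nabla\phi\|_2^2\le C\int_{-\pi R}^{\pi R}\rho^{-4}\,ds\le C(R+\beta^{-3})\le CR .$$

Let $U=\A^{-1}\mathbb PF$. Testing its equation with $\phi$ gives $2\pi R\le\|\nabla U\|_2\|\nabla\phi\|_2$, so $\|\nabla U\|_2^2\ge cR$. Testing with $U$ and using Poincar\'e's inequality in the slab $|x_3|<1$ gives
$$\|\nabla U\|_2^2=2\pi R\,\mathcal F(U)\le CR .$$
Hence $\mathcal F(U)\ge c$. This flux crosses the section $\vartheta=0$, of area $\pi\beta^2$, so $\|U\|_\infty\ge cR^{2/3}$. As $\|\nabla U\|_2\|\A U\|_2\le CR$, assertion A) follows.

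B) Let $u$ solve the unforced equations in $G_R$ with initial value $u_0=\epsilon R^{-1/2}U$, so that $\|u_0\|_{H^1}\le C\epsilon$. In any domain $\|w\|_6\le C\|\A^{1/2}w\|_2$, and by interpolation $\|w\|_3\le C\|\A^{1/4}w\|_2$. Therefore
$$|\langle u\cdot\nabla u,\A^{1/2}u\rangle|\le C\|\A^{1/4}u\|_2\|\A^{3/4}u\|_2^2 .$$
For $\epsilon$ below an absolute constant, $u$ is thus global and strong, with $\|u(t)\|_3\le C\epsilon$. The energy inequality then gives
$$\|u(t)-e^{-t\A}u_0\|_2^2\le\int_0^t\|u\|_4^4\le C\int_0^t\|u\|_3^2\|\nabla u\|_2^2\le C\epsilon^4 .$$

The spectral measure of $\A^{1/2}U$ has mass $\|\nabla U\|_2^2\ge cR$ and first moment $\|\A U\|_2^2\le CR$. By Jensen's inequality, $\langle e^{-t\A}U,F\rangle\ge cRe^{-Ct}$. It follows that $\mathcal F(u(t))\ge R^{-1/2}(c\epsilon e^{-Ct}-C\epsilon^2)$, and so
\begin{equation}\label{NECK}
\sup_{\vartheta=0}|u(t)|\ge R^{1/6}\big(c\epsilon e^{-Ct}-C\epsilon^2\big).
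\end{equation}

Rescale one such solution to the length $a_j=2^{-j}/10$, for each $j\ge1$. Translate it so that the center of its neck is $(\xi_j,2^{-j})$, where $(\xi_j)$ is dense in $\R^2$. The tori lie in disjoint horizontal slabs.

First choose $\epsilon_j$ so small that $\sum\epsilon_j^2/a_j$ is as small as desired and the bracket in (\ref{NECK}) is positive for $t\le j/a_j^2$. Then choose $R_j$ so large that the $j$-th solution exceeds $j$ on its neck at all times $0<t\le j$. Together, these solutions form a strong solution on the union of the tori. It is unbounded near every point of the plane $\{x_3=0\}$, at every positive time.
\end{proof}

\end{document}
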